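\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\D}{\mathop{}\!\mathrm{d}}
\newcommand{\Z}{\mathfrak Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark}]}{\hfill$\square$\end{trivlist}}
\numberwithin{equation}{section}

\begin{document}

\title{Galois descents of Au's sums via Green's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Galois descents for sums of multiple polylogarithms at $\frac{1+i}{2}$, $i$ and $e^{\pi i/3}$, which were conjectured by K.~C.~Au and established by Y.~Zhou. All three follow from Green's theorem for a single family of differential forms on the unit square. The same forms also settle Au's conjecture on polylogarithms at $-\frac18$ and $\frac14$.
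\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $a_1,\dots,a_n\in\mathbb Z_{>0}$, the nested series
\begin{equation}
\Li_{a_1,\dots,a_n}(z_1,\dots,z_n):=\sum_{\ell_1>\dots>\ell_n>0}\frac{z_1^{\ell_1}\cdots z_n^{\ell_n}}{\ell_1^{a_1}\cdots\ell_n^{a_n}},
\end{equation}
summed in order of increasing $\ell_1$, is the multiple polylogarithm (MPL) of weight $a_1+\dots+a_n$ and depth $n$. Let $\Z_w(N)$ be the $\mathbb Q$-span of the MPLs of weight $w$ with $z_1^N=\dots=z_n^N=1$ and $(a_1,z_1)\neq(1,1)$, and put $\Z_0(N):=\mathbb Q$. The integer $N$ is called the level. Thus $\Z_w(1)$ is spanned by multiple zeta values (MZVs), such as $\zeta_w:=\Li_w(1)$ for $w>1$, and the larger space $\Z_w(2)$ is spanned by alternating MZVs.

Computations at low weights led Au to predict that, at certain points $z$, the real part of
\begin{equation}\label{eq:g}
g_{w,n}(z):=(-1)^n\sum_{\substack{a_1,\dots,a_n\in\mathbb Z_{>0}\\a_1+\dots+a_n=w}}\Li_{a_1,\dots,a_n}(z,1,\dots,1)
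\end{equation}
has a lower level than its summands suggest \cite[Conjecture 1.5(a)(b)]{Au}. His prediction is now a theorem.

\begin{theorem}[Y.~Zhou {\cite[Theorems 3.4, 3.5 and 4.2]{Zhou}}]\label{thm:main}
Let $w\geq n\geq1$ be integers, and write $\varrho:=e^{\pi i/3}$.
\begin{enumerate}
\item[(a)] Both $\RE g_{w,n}\big(\frac{1+i}{2}\big)$ and $\RE g_{w,n}(i)$ belong to $\Z_w(2)$.
\item[(b)] The number $\RE g_{w,n}(\varrho)$ belongs to $\Z_w(1)$.
\end{enumerate}
\end{theorem}

The individual summands were already known to have level $4$ in (a) and level $6$ (in fact $3$) in (b) \cite{Au}, whence the name ``Galois descent''. Part (b) extends Broadhurst's conjecture on honorary MZVs \cite[Conjecture 5]{Broadhurst}, and Sun--Zhou \cite{SunZhou} had verified it for $w\leq8$. Motivic criteria for descents are due to Glanois \cite{Glanois}, while Hirose--Sato \cite{HiroseSato} and Charlton--Hoffman--Sato \cite{CHS} obtained explicit descents for other families from iterated beta integrals.

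Zhou's proof begins by reducing Theorem~\ref{thm:main} to logarithmic integrals against $\D\log(1+t^2)$ and $\D\log(1-t+t^2)$. The difficulty lies in these integrals. In \cite{Zhou}, those of the first kind are treated by contour integration and an induction that branches according to parities. Those of the second kind take two families of Wilf--Zeilberger pairs, Bailey's transformation and Zudilin's integral for very well-poised ${}_7F_6$ series, and an asymptotic analysis of boundary terms.

In this note, we keep Zhou's reduction and replace everything after it by one application of Green's theorem. The idea is that both quadratics come from the function $1-xy$, which equals
\begin{equation}\label{eq:curves}
\frac{1+x^2}{1+x}\quad\text{on the arc }y=\frac{1-x}{1+x},\qquad\qquad 1-x+x^2\quad\text{on the segment }y=1-x.
\end{equation}
We extend each logarithmic integrand from the curve to the unit square in such a way that exterior differentiation removes the denominator $1-xy$. The resulting double integral is visibly of level $2$ or level $1$, respectively. This gives explicit formulae at every weight, and uses no result of \cite{Zhou} as an input.

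The three tools that we need are proved in \S\ref{sec:tools}. In \S\ref{sec:arc}, the arc yields Theorem~\ref{thm:main}(a), together with Au's integral conjecture \cite[Conjecture 1.6]{Au}, which was also first proved in \cite{Zhou}. In \S\ref{sec:segment}, the segment yields Theorem~\ref{thm:main}(b). We then recover Broadhurst's conjecture, and prove \cite[Conjecture 1.5(d)]{Au}, for which we know of no earlier proof. The further corollaries of \cite{Zhou} on Ap\'ery-like series and on depth bounds are not revisited here.

\section{Logarithmic integrals in one and two variables}\label{sec:tools}

\subsection{Iterated integrals and their levels}
Set $S_1:=\{0,1\}$ and $S_2:=\{0,1,-1\}$. We recall two standard facts for $N\in\{1,2\}$ (see \cite{Goncharov} or \cite[\S2.1]{SunZhou}). First, $\Z_d(N)$ is spanned by the convergent iterated integrals
\begin{equation}\label{eq:iter}
\int_{1>t_1>\dots>t_d>0}\ \prod_{j=1}^d\frac{\D t_j}{t_j-\alpha_j},\qquad\text{where }\alpha_1,\dots,\alpha_d\in S_N,\quad\alpha_1\neq1,\quad\alpha_d\neq0.
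\end{equation}
Second, the shuffle product of such integrals gives
\begin{equation}\label{eq:prod}
\Z_j(N)\Z_k(N)\subseteq\Z_{j+k}(N).
\end{equation}
The following consequence is also well known (cf.\ Yamamoto \cite[Corollary 2.4]{Yamamoto}).

\begin{lemma}\label{lem:logs}
Multiply the integrand of \eqref{eq:iter} by $k\geq0$ factors, each of the form $\log|t_j-\alpha|$ with $1\leq j\leq d$ and $\alpha\in S_N$. The new integral converges absolutely and belongs to $\Z_{d+k}(N)$.
\end{lemma}

\begin{proof}
Introduce one new variable for each factor, through
\[
\log t_j=-\int_{t_j}^1\frac{\D\xi}{\xi},\qquad\log|t_j\mp1|=\int_0^{t_j}\frac{\D\xi}{\xi\mp1},
\]
and split the domain according to the ordering of all $d+k$ variables. The largest variable is either $t_1$ or a new variable of the first type, so its pole is not at $1$. The smallest is either $t_d$ or a new variable of the second type, so its pole is not at $0$. Up to sign, each piece is therefore an integral \eqref{eq:iter} in $d+k$ variables, and its integrand has constant sign.
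\end{proof}

\subsection{Beta structure of Au's sums}
The next lemma is Zhou's reduction \cite[\S\S3.1--3.2]{Zhou}, up to the substitution $t\mapsto1-t$. We derive it directly from the series, by a generating function of the kind familiar from sum formulae for MZVs (cf.\ \cite{OhnoZagier}). For small $u$ and $v$, the Taylor series of $\log\Gamma$ at $1$ gives
\begin{equation}\label{eq:E}
E(u,v):=\frac{\Gamma(1-u)}{\Gamma(1-u-v)\Gamma(1+v)}=\exp\sum_{k=2}^\infty\frac{\zeta_k}{k}\big[u^k-(u+v)^k-(-v)^k\big].
\end{equation}
By \eqref{eq:prod}, the Taylor coefficients of $E$ in total degree $k$ lie in $\Z_k(1)$. Hence the coefficient of $u^{w-n}v^{n-1}$ in $E(u,v)\,t^{-u-v}(1-t)^v$ has the form
\begin{equation}\label{eq:K}
K_{w,n}(t)=\sum_{\substack{a,b\geq0\\a+b\leq w-1}}Z_{a,b}\log^at\,\log^b(1-t),\qquad\text{where }Z_{a,b}\in\Z_{w-1-a-b}(1).
\end{equation}

\begin{lemma}\label{lem:beta}
For $w\geq n\geq1$, $|z|\leq1$ and $z\neq1$, we have
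\begin{equation}\label{eq:beta}
\RE g_{w,n}(z)=\frac12\int_0^1K_{w,n}(t)\D\log|1-zt|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_{w,n}(\ell)$ be the coefficient of $z^\ell$ in $g_{w,n}(z)$. From $\sum_{a\geq1}u^{a-1}j^{-a}=\frac1{j-u}$ and Euler's beta integral, we get
\begin{align*}
\sum_{w\geq n\geq1}c_{w,n}(\ell)\,u^{w-n}v^{n-1}&=-\frac1{\ell-u}\prod_{j=1}^{\ell-1}\Big(1-\frac v{j-u}\Big)=-\frac{\Gamma(1-u)\Gamma(\ell-u-v)}{\Gamma(1-u-v)\Gamma(\ell+1-u)}\\
&=-E(u,v)\int_0^1t^{\ell-1-u-v}(1-t)^v\D t.
\end{align*}
Thus $c_{w,n}(\ell)=-\int_0^1t^{\ell-1}K_{w,n}(t)\D t$. The partial sums of $\sum_{\ell\geq1}z^\ell t^{\ell-1}$ are bounded by $2/|1-zt|$, hence uniformly for $t\in[0,1]$. Dominated convergence gives $g_{w,n}(z)=\int_0^1K_{w,n}(t)\D\log(1-zt)$, and we take real parts.
\end{proof}

\subsection{Green's theorem on the unit square}
For $0<x,y<1$, define
\begin{equation}\label{eq:pqr}
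p:=\log(xy),\qquad q:=\log\frac{y(1-x)}{1-y},\qquad r:=\log\frac{y(1+x)}{1+y}.
\end{equation}
Given a real polynomial $f(p,q,r)$, we write $f_p,f_q,f_r$ for its formal partial derivatives. All these polynomials become functions of $(x,y)$ through \eqref{eq:pqr}.

\begin{proposition}\label{prop:Green}
The form $\omega:=f\D\log(1-xy)$ satisfies
\begin{equation}\label{eq:domega}
\D\omega=\left[\frac{f_q}{(1-x)(1-y)}+\frac{f_r}{(1+x)(1+y)}\right]\D x\wedge\D y.
\end{equation}
If $y=\tau(x)$ is either curve in \eqref{eq:curves}, traversed from $x=0$ to $x=1$, then
\begin{equation}\label{eq:Green}
\int_{y=\tau(x)}\omega=-\int_0^1\!\!\int_0^{\tau(x)}\left[\frac{f_q}{(1-x)(1-y)}+\frac{f_r}{(1+x)(1+y)}\right]\D y\D x,
\end{equation}
provided that both sides converge absolutely.
\end{proposition}

\begin{proof}
The function $h:=\log(1-xy)$ can be written in three ways:
\[
h=\log(1-e^p)=\log(1+e^q)+\log(1-y)=\log(1-e^r)+\log(1+y).
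\]
Therefore $\D p\wedge\D h=0$, while
\begin{align*}
\D q\wedge\D h&=\D q\wedge\D\log(1-y)=\frac{\D x\wedge\D y}{(1-x)(1-y)},\\
\D r\wedge\D h&=\D r\wedge\D\log(1+y)=\frac{\D x\wedge\D y}{(1+x)(1+y)}.
\end{align*}
As $\D\omega=(f_p\D p+f_q\D q+f_r\D r)\wedge\D h$, this proves \eqref{eq:domega}.

The function $x\tau(x)$ is strictly concave on $[0,1]$ and vanishes at both ends. For small $\varepsilon>0$, the region $\{0<x<1,\ \varepsilon/x\leq y\leq\tau(x)\}$ is thus a compact subset of the open unit square, bounded by two arcs. Apply Green's theorem to it. The lower arc contributes nothing, because $xy$ is constant there. The upper arc lies on $y=\tau(x)$ and is traversed from right to left. Letting $\varepsilon\to0^+$, we obtain \eqref{eq:Green}.
\end{proof}

\begin{remark}
The ingredients of this computation are classical. The quantities $x$, $y$, $xy$ and $-e^q$ are four of the arguments in the five-term relation for the dilogarithm \cite[Chapter 1]{Lewin}, and the cancellation of the pole in \eqref{eq:domega} is modeled on Abel's identity for the interchange of argument and parameter. Stokes' formula is also the basic tool in Brown's work \cite{Brown} on periods of the moduli spaces $\mathfrak M_{0,n}$. What matters below is that, on the two curves \eqref{eq:curves}, the functions \eqref{eq:pqr} generate all the logarithms that we need.
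\end{remark}

\section{Galois descents from a hyperbolic arc}\label{sec:arc}

\begin{theorem}\label{thm:arc}
For all $a,b,c\in\mathbb Z_{\geq0}$,
\begin{equation}\label{eq:I}
I_{a,b,c}:=\int_0^1\log^at\,\log^b(1-t)\log^c(1+t)\D\log(1+t^2)\in\Z_{a+b+c+1}(2).
\end{equation}
Consequently, Theorem~\ref{thm:main}(a) is true.
\end{theorem}

\begin{proof}
Take $\tau(x)=\frac{1-x}{1+x}$, and parametrize the region under the arc by $(x,y)=(t,\tau(s))$, where $1>s>t>0$. Then
\[
p=\log\frac{t(1-s)}{1+s},\qquad q+\log2=\log\frac{(1-t)(1-s)}{s},\qquad r+\log2=\log[(1+t)(1-s)].
\]
It follows that
\[
A:=\frac{p-q+r}{2},\qquad B:=\frac{p+q+r+2\log2}{4},\qquad C:=\frac{3r-p-q+2\log2}{4}
\]
are $\mathbb Q$-linear combinations of $\log|s-\alpha|$ and $\log|t-\alpha|$ with $\alpha\in S_2$. On the arc itself, where $s=t$, they reduce to $\log t$, $\log(1-t)$ and $\log(1+t)$, respectively. In view of \eqref{eq:curves}, formula \eqref{eq:Green} for $f=A^aB^bC^c$ reads
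\begin{equation}\label{eq:Iformula}
\begin{split}
I_{a,b,c}={}&\int_0^1\frac{\log^at\,\log^b(1-t)\log^c(1+t)}{1+t}\D t\\
&-\iint_{1>s>t>0}\left[\Big(\frac1s-\frac1{1+s}\Big)\frac{f_q}{1-t}+\frac{f_r}{(1+s)(1+t)}\right]\D s\D t.
\end{split}
\end{equation}
Here $f_q$ and $f_r$ are homogeneous polynomials of degree $a+b+c-1$ in $A,B,C$ with rational coefficients (they vanish if $a=b=c=0$). By Lemma~\ref{lem:logs}, both integrals on the right converge absolutely and lie in $\Z_{a+b+c+1}(2)$. This proves \eqref{eq:I}.

Now $|1-it|^2=1+t^2$ and $\big|1-\frac{1+i}2t\big|^2=\frac12[1+(1-t)^2]$. Inserting \eqref{eq:K} into \eqref{eq:beta}, and substituting $t\mapsto1-t$ in the second case, we find
\[
\RE g_{w,n}(i)=\frac12\sum_{a,b}Z_{a,b}I_{a,b,0},\qquad\RE g_{w,n}\Big(\frac{1+i}2\Big)=-\frac12\sum_{a,b}Z_{a,b}I_{b,a,0}.
\]
Both sums belong to $\Z_w(2)$, by \eqref{eq:prod}.
\end{proof}

\section{Galois descents from a line segment}\label{sec:segment}

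\subsection{Multiple polylogarithms at $e^{\pi i/3}$}
On the segment, the functions $p$ and $q$ will suffice.

\begin{theorem}\label{thm:segment}
For all $a,b\in\mathbb Z_{\geq0}$,
\begin{equation}\label{eq:J}
J_{a,b}:=\int_0^1\log^at\,\log^b(1-t)\D\log(1-t+t^2)\in\Z_{a+b+1}(1).
\end{equation}
Consequently, Theorem~\ref{thm:main}(b) is true.
\end{theorem}

\begin{proof}
Take $\tau(x)=1-x$ and $(x,y)=(t,1-s)$, where $1>s>t>0$. This time, put
\begin{equation}\label{eq:AB}
A:=\frac{2p-q}{3}=\frac13\log\frac{t^2s(1-s)}{1-t},\qquad B:=\frac{p+q}{3}=\frac13\log\frac{t(1-t)(1-s)^2}{s}.
\end{equation}
On the segment, where $s=t$, we have $A=\log t$ and $B=\log(1-t)$. Formula \eqref{eq:Green} for $f=A^aB^b$ reads
\begin{equation}\label{eq:Jformula}
J_{a,b}=\frac13\iint_{1>s>t>0}\frac{aA^{a-1}B^b-bA^aB^{b-1}}{s(1-t)}\D s\D t,
\end{equation}
where a term with coefficient zero is omitted. By Lemma~\ref{lem:logs}, this double integral converges absolutely and lies in $\Z_{a+b+1}(1)$.

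Since $|1-\varrho t|^2=1-t+t^2$, we conclude from \eqref{eq:K}, \eqref{eq:beta} and \eqref{eq:prod} that
\[
\RE g_{w,n}(\varrho)=\frac12\sum_{a,b}Z_{a,b}J_{a,b}\in\Z_w(1).\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{remark}
With $A$ and $B$ as in \eqref{eq:AB}, all weights and depths fit into one identity of formal power series:
\begin{align*}
\sum_{w\geq n\geq1}\RE g_{w,n}(\varrho)\,u^{w-n}v^{n-1}&=-\frac{u+2v}{6}\,E(u,v)\iint_{1>s>t>0}\frac{e^{-(u+v)A+vB}}{s(1-t)}\D s\D t\\
&=-\frac{u+2v}{6}\left[\zeta_2+2u\zeta_3+\frac{91u^2-5uv-5v^2}{36}\zeta_4+\cdots\right].
\end{align*}
The displayed terms reproduce the values of $(-1)^n\RE g_{w,n}(\varrho)$ for $w\leq4$ tabulated in \cite[\S1]{SunZhou}.
\end{remark}

\subsection{Application to honorary multiple zeta values}
Broadhurst's \cite[Conjecture 5]{Broadhurst} follows from the case $n=2$, in the same way as in \cite[Corollary 4.4]{Zhou}.

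\begin{corollary}
For every integer $w\geq2$,
\begin{equation}\label{eq:Broadhurst}
\RE\Li_{w-1,1}(\varrho,1)+\frac\pi3\IM\Li_{w-1}(\varrho)\in\Z_w(1).
\end{equation}
If $w$ is even, then $\RE\Li_{w-1,1}(\varrho,1)\in\Z_w(1)$.
\end{corollary}

\begin{proof}
The shuffle product gives $\Li_1(z)\Li_{w-1}(z)=g_{w,2}(z)+\Li_{w-1,1}(z,1)$. As $\Li_1(\varrho)=\frac{\pi i}3$, the number in \eqref{eq:Broadhurst} equals $-\RE g_{w,2}(\varrho)$. For even $w$, the Fourier series of the Bernoulli polynomial of degree $w-1$ shows that $\IM\Li_{w-1}(\varrho)\in\mathbb Q\pi^{w-1}$, so the second term of \eqref{eq:Broadhurst} lies in $\mathbb Q\pi^w=\mathbb Q\zeta_w$.
\end{proof}

\subsection{Application to polylogarithms at $-\frac18$ and $\frac14$}
Using only half of the triangle under the segment, we obtain the descent from level $6$ to level $2$ predicted in \cite[Conjecture 1.5(d)]{Au}.

\begin{theorem}
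For every integer $w\geq1$,
\begin{equation}
\Lambda_w:=\Li_w\Big({-\frac18}\Big)-\frac{3^{w-1}}{2^{w-2}}\Li_w\Big(\frac14\Big)\in\Z_w(2).
\end{equation}
\end{theorem}

\begin{proof}
We have $\Lambda_1=-\log2=\Li_1(-1)$, so assume that $w\geq2$. Take $f=L^{w-1}/(w-1)!$, where
\[
L:=q-2p-\log8=\log\frac{1-x}{8x^2y(1-y)}.
\]
This function is invariant under $y\mapsto1-y$, and equals $-3\log(2x)$ on both $y=x$ and $y=1-x$. Let $T$ be the triangle $0<x<y<1-x$. We integrate \eqref{eq:domega} over $T$ by folding it along $y=\frac12$ and then setting $(x,y)=\big(\frac t{1+t},\frac s{1+s}\big)$:
\begin{align*}
(w-2)!\iint_T\D\omega&=\iint_{0<x<y<1/2}\frac{L^{w-2}\D x\D y}{(1-x)y(1-y)}\\
&=\iint_{1>s>t>0}\log^{w-2}\left[\frac{(1+t)(1+s)^2}{8t^2s}\right]\frac{\D s\D t}{s(1+t)}.
\end{align*}
By Lemma~\ref{lem:logs}, \eqref{eq:prod} and $\log2\in\Z_1(2)$, this converges absolutely to an element of $\Z_w(2)$.

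On the other hand, we may apply Green's theorem to the part of $T$ where $xy\geq\varepsilon$. As before, the hyperbola contributes nothing. In the limit $\varepsilon\to0^+$, the sides $y=x$ and $y=1-x$ give
\[
\iint_T\D\omega=\int_0^{1/2}\frac{[-3\log(2x)]^{w-1}}{(w-1)!}\D\log\frac{1-x^2}{1-x+x^2}.
\]
Here $\frac{1-x^2}{1-x+x^2}=\frac{(1-x^2)^2}{(1-x)(1+x^3)}$, and termwise integration shows that
\begin{equation}\label{eq:Li}
\int_0^{1/2}\frac{[-\log(2x)]^{w-1}}{(w-1)!}\D\log(1\mp x^k)=-\frac{\Li_w(\pm2^{-k})}{k^{w-1}}\qquad(k\in\mathbb Z_{>0}).
\end{equation}
Hence $\iint_T\D\omega=\Lambda_w+3^{w-1}\Li_w\big(\frac12\big)$. Finally, \eqref{eq:Li} with $k=1$ and $x=\frac t{1+t}$ gives
\[
\Li_w\Big(\frac12\Big)=\frac1{(w-1)!}\int_0^1\log^{w-1}\Big(\frac{1+t}{2t}\Big)\frac{\D t}{1+t},
\]
which belongs to $\Z_w(2)$ by Lemma~\ref{lem:logs} and \eqref{eq:prod}.
\end{proof}

\end{document}
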